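\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\m{\mathfrak{m}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\E{\mathcal{E}}
\def\D{\mathsf{D}}
\def\oM{\overline{\mathcal{M}}}
\def\pt{[\mathrm{pt}]}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{BCOV theory without the $1/12$-axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev, Shadrin, and Shneiberg extended the Barannikov--Kontsevich solution of the WDVV equation to a cohomological field theory, assuming a trace identity called the $1/12$-axiom. We study finite-dimensional Hodge dGBV algebras that violate it.

We replace the axiom by the solvability of an explicit master equation. We also prove that, at the price of four additional primary fields, it suffices to impose the axiom on the image of the BV operator. Finally, we show that it cannot simply be omitted: in an infinite family of algebras, the Barannikov--Kontsevich solution has a genus $1$ extension only for the single member that satisfies the axiom.
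\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hodge field theory}

Let $H$ be a dGBV algebra with differential $Q$, BV operator $G_-$, an integral, and a Hodge decomposition $H=H_0\oplus H_4$. Barannikov and Kontsevich~\cite{BK} obtained from these data a solution of the WDVV equation on $H_0$. It is the tree-level part of the theory of Bershadsky, Cecotti, Ooguri, and Vafa~\cite{BCOV}.

Losev and Shadrin~\cite{LS} considered graphs with loops. They proved that the one-loop term satisfies Getzler's equation, provided that the linear function
\begin{equation}\label{eq:theta}
\theta(a)=\str(G_-\circ a\cdot)-\frac1{12}\str(G_-(a)\cdot)
\end{equation}
vanishes on $H$. This condition is the $1/12$-axiom. Under the same condition, Losev, Shadrin, and Shneiberg~\cite{LSS} proved all tautological equations for a full descendant potential $Z$. Shadrin~\cite{Sha} then showed that $Z$ comes from a Givental transform of a topological field theory, whose restriction to $H_0$ is a cohomological field theory (CohFT).

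\subsection{The role of the $1/12$-axiom}

Dotsenko, Shadrin, and Vallette~\cite{DSV} extended this approach to commutative homotopy BV algebras in genera $0$ and $1$. Their genus $1$ theory again contains the $1/12$-axiom. As far as we know, there has been no result for abstract Hodge dGBV algebras with $\theta\neq0$. Since the axiom plays no role in genus $0$, one would like to know whether the Barannikov--Kontsevich solution always has a genus expansion. We call $\theta$ the anomaly, and prove three theorems for finite-dimensional algebras.

First, a genus expansion exists whenever a certain master equation has a solution $S$ (Theorem~\ref{thm:master}). The $1/12$-axiom says that $S=0$ is a solution, and this case is the theorem of~\cite{LSS,Sha}. We also give a cohomological condition that guarantees solvability.

Second, suppose only that $\theta\circ G_-=0$. Then the uncorrected potential $Z$ is the restriction to $H_0$ of the potential of a CohFT on $H_0\oplus\C^{2|2}$ (Theorem~\ref{thm:fields}). Without this weaker axiom, no bounded number of additional fields is enough to realize the uncorrected cohomology classes (Proposition~\ref{prop:example}).

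Third, the answer to the general question is negative. For every $N\geq8$ we construct an algebra with $\dim H_0=N$ that satisfies the axiom with $4/N$ in place of $1/12$. Unless $N=48$, Getzler's equation for its Barannikov--Kontsevich potential has no formal solution (Theorem~\ref{thm:obstruction}). So the constant $1/12$ is forced, whatever construction one uses in higher genus.

\subsection{Plan of the paper}

Section~\ref{sec:notions} fixes the notation. In Section~\ref{sec:master} we compute the anomaly and cancel it by counterterms. In Section~\ref{sec:fields} we cancel it by additional fields. Section~\ref{sec:obstruction} contains the examples without a genus expansion.

\subsection{Remarks}

Several ideas are borrowed. The counterterms are attached to classes that vanish on the boundary of the moduli space, as in the construction of Pandharipande and Zvonkine~\cite{PZ}. Theorem~\ref{thm:fields} imitates the Green--Schwarz mechanism~\cite{GS}, which was brought to BCOV theory by Costello and Li~\cite{CL}. The logarithm in Section~\ref{sec:log} is similar to the one in the transformation of the genus $1$ potential under the inversion symmetry~\cite{Str}. Frobenius manifolds with a singular genus $1$ potential are known, see~\cite{Str,Jan}; what is new in Theorem~\ref{thm:obstruction} is that the obstruction occurs for a finite-dimensional Hodge dGBV algebra.

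We do not treat infinite-dimensional algebras. For polyvector fields on a Calabi--Yau manifold, a quantization with additional vertices of positive genus was announced by Li and Wang~\cite{LW}. Also, we do not claim that the solvability of the master equation is necessary for a genus expansion, or that the dimension $2|2$ is the least possible.

\section{Basic notions}\label{sec:notions}

\subsection{Signs}

All spaces are $\Z_2$-graded. We identify a symmetric multilinear form with its value at the generic even point $x=\sum e_ix^i$, where $x^i$ has the parity of $e_i$. In a formula that is linear in odd operators, the signs are fixed by multiplying these operators by an odd constant $\eta$.

\subsection{CohFT}

Let $V$ be a space with an even non-degenerate scalar product and a vector $1$. We write $[r]$ for the bivector of an operator $r$. Let $\pi$ be the forgetful map, and let $\sigma$ and $\rho$ be the non-separating and the separating gluing maps of the moduli spaces of stable curves.

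A CohFT is a system of even $S_n$-equivariant maps $\beta_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$, $2g-2+n>0$, with the following properties. The classes $\sigma^*\beta$ and $\rho^*\beta$ are the contractions of $\beta$ and $\beta\otimes\beta$ with $[Id]$ at the node. Moreover, $\beta_{g,n+1}(\dots,1)=\pi^*\beta_{g,n}$ and $\beta_{0,3}(a,b,1)=(a,b)$. The potential of $\beta$ is the generating series of its integrals with $\psi$-classes.

We denote by $\pt$ the top degree class on $\oM_{g,n}$ with integral $1$.

\subsection{Givental group action}

An even symmetric operator $r$ with $r(1)=0$ defines the vector field
\begin{multline}\label{eq:givental}
(\widehat{rz}\,\beta)_{g,n}=\sum_{k=1}^n\psi_k\,\beta_{g,n}(\dots,ra_k,\dots)
-\frac12\sigma_*\big(\beta_{g-1,n+2},[r]\big)\\
-\frac12\sum\rho_*\big(\beta_{g_1,n_1+1}\otimes\beta_{g_2,n_2+1},[r]\big).
\end{multline}
The last sum runs over the ordered stable splittings of the genus and of the marked points. We use the following facts, see~\cite{Sha,Tel,PPZ}. The flow of $\widehat{rz}$ takes CohFTs to CohFTs, and commuting operators have commuting flows. If $r^2=0$, then $\exp(-\widehat{rz})\beta$ is the sum over stable graphs with $\beta$ at the vertices, $[r]$ on the edges, and $1-\psi r$ on the leaves.

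\subsection{Hodge algebras}

A dGBV algebra is a unital supercommutative algebra $H$ with two anticommuting odd differentials $Q$ and $\Delta=G_-$, such that $Q$ is a derivation, $\Delta1=0$, and the bracket
\begin{equation}
\{a,b\}=\Delta(ab)-\Delta(a)b-(-1)^{\tilde a}a\Delta(b)
\end{equation}
is a derivation in $b$. The last condition is the $7$-term relation.

A Hodge decomposition is a splitting $H=H_0\oplus H_4$, where $1\in H_0$, $QH_0=\Delta H_0=0$, and $H_4$ is a direct sum of four-dimensional \emph{squares} $\langle e,Qe,\Delta e,Q\Delta e\rangle$. The operator $G_+$ sends $Qe$ to $e$ and $Q\Delta e$ to $\Delta e$, and it kills $e$, $\Delta e$, and $H_0$. Let $\Pi_0$, $\Pi_4$ be the two projections, and put $A=G_-G_+$. Then
\begin{equation}\label{eq:A}
[Q,G_+]=\Pi_4,\qquad [A,Q]=\Delta,\qquad A^2=A\Delta=\Delta A=0.
\end{equation}

In this paper, a \emph{Hodge algebra} is a finite-dimensional dGBV algebra with a Hodge decomposition and an even integral, such that $(a,b)=\int ab$ is non-degenerate, $Q$ is skewsymmetric, and $G_\pm$ are symmetric. These are all the axioms of~\cite{Sha} except the $1/12$-axiom. Since $Q$ and $\Delta$ commute with multiplication by idempotents, one can treat the local factors of $H$ one at a time. So \emph{we always assume that $H$ is local and $\dim H>1$}.

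Let $\m$ be the maximal ideal and $\epsilon\colon H\to H/\m=\C$ the projection. Define $\omega$ by $(\omega,a)=\epsilon(a)$; then $\m\omega=0$ and $\omega\in\m$. Let $\chi$ be the superdimension of $H$, which is also that of $H_0$. We have $\str(a\cdot)=\chi\epsilon(a)$. Put $\delta=\epsilon\circ\Delta$.

\subsection{The classes of Hodge field theory}

The handle element of $H$ is $\chi\omega$, and $\omega^2=0$. So the topological field theory of $H$ is
\begin{equation}
\alpha_{0,n}=\int a_1\cdots a_n,\qquad \alpha_{1,n}=\chi\,\epsilon(a_1\cdots a_n),\qquad \alpha_{g,n}=0\quad(g\geq2).
\end{equation}
Put $\widetilde\Omega=\exp(-\widehat{Az})\alpha$ and $\Omega=\widetilde\Omega|_{H_0}$. The potential of $\Omega$ is the series $Z$ of~\cite{LSS}, see~\cite[Proposition~2]{Sha}. Its primary genus $0$ part is the Barannikov--Kontsevich potential. By a \emph{genus expansion} we mean any CohFT on $H_0$ that coincides with $\Omega$ in genus $0$.

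\subsection{Two constructions}\label{sec:constructions}

Let $Q$ be a skewsymmetric and $\Delta$ a symmetric odd operator on a local Frobenius algebra, both killing $1$. The Leibniz rule and the $7$-term relation are the derivatives with respect to $x$ of the identities
\begin{equation}\label{eq:forms}
(Qx,x^2)=0,\qquad 3(\Delta(x^2),x^2)-4(\Delta x,x^3)=0.
\end{equation}
The left hand sides do not change when a multiple of $1$ is added to $x$. So it is enough to check them for $x\in\m$.

\subsubsection{The double}
Let $P$ be a finite-dimensional local dGBV algebra with a Hodge decomposition. Take the square-zero extension $P\oplus P^*$ with the integral $(a,\ell)\mapsto\ell(1)$. Extend $Q$ by skewsymmetry and $G_\pm$ by symmetry. The identities~\eqref{eq:forms} are linear in $P^*$ and reduce to the axioms of $P$. The dual of a square is a square, so $P\oplus P^*$ is a Hodge algebra. Passing to adjoints, we see that
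\begin{equation}\label{eq:double}
\str_{P\oplus P^*}(\Delta\circ(a,\ell)\cdot)=2\str_P(\Delta\circ a\cdot).
\end{equation}

\subsubsection{Additional fields}
Let $H$ be a Hodge algebra and $U$ a space with an even non-degenerate scalar product. On $H\oplus U$ put
\begin{equation}
au=\epsilon(a)u,\qquad uu'=(u,u')\omega,\qquad \textstyle\int u=0,\qquad Qu=G_\pm u=0 .
\end{equation}
For $x\in\m$ we have $(x+u)^2=x^2+(u,u)\omega$ and $(x+u)^3=x^3$. The identities~\eqref{eq:forms} persist, because $\epsilon Q=0$ and $\delta(x^2)=0$ by Proposition~\ref{prop:theta} below, and $\delta(\omega)=0$ by parity. So $H\oplus U$ is a Hodge algebra with harmonic part $H_0\oplus U$. Its functions $\delta$ and $\str(\Delta\circ a\cdot)$ are those of $H$, extended by zero.

\section{Counterterms}\label{sec:master}

\subsection{The anomaly}

\begin{proposition}\label{prop:theta}
In any Hodge algebra:
\begin{enumerate}
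\item $QH\subset\m$, $\{H,H\}\subset\m$, and $\Delta\m^k\subset\m^{k-1}$;
\item $\theta$ and $\delta$ vanish on $\m^2$ and on $\ker Q$;
\item $\theta(\Delta(x^2))=2\theta(x)\delta(x)$ for the generic even point $x$ of $\m$.
\end{enumerate}
\end{proposition}

\subsection{Master equation}

We call a graded subspace $J\subset H$ \emph{admissible} if
\begin{equation}
\m^2\subset J\subset\m\cap\ker\delta,\qquad J^\perp\subset J.
\end{equation}
For example, $\m\cap\ker\delta$ is always admissible, and $\m^2$ is admissible if it contains its annihilator. A \emph{counterterm} is an even formal series
\begin{equation}
S=\sum_{g\geq1,\ 2g-2+n>0}\frac{\hbar^{g-1}}{n!}S_{g,n}(x,\dots,x),\qquad x\in\m/J,
\end{equation}
for some admissible $J$. We regard $S_{g,n}$ as a symmetric form on $H$ that vanishes when one of the arguments is in $\C1+J$. Define
\begin{equation}\label{eq:beta}
\alpha^S_{g,n}(a_1,\dots,a_n)=\alpha_{g,n}+\sum_{K}S_{g,|K|}(a_K)\prod_{j\notin K}\epsilon(a_j)\cdot\pi_K^*\pt .
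\end{equation}
Here $K\subset\{1,\dots,n\}$ runs over the subsets with $2g-2+|K|>0$, and $\pi_K$ forgets the points outside $K$. The sum is absent for $g=0$.

Let $\d_v$ be the derivative along a vector field $v$ on $\m$, and let $\d^2_\Delta$ be the second order operator given by the bivector $[\Delta]$. Put
\begin{equation}\label{eq:master}
\E(S)=e^{-S}\Big(\d_{Qx+\frac12\{x,x\}}-2\delta(x)\,\hbar\d_\hbar+\frac\hbar2\d^2_\Delta+\frac12\theta(x)\Big)e^{S}.
\end{equation}
This is an odd series in $\hbar$ and $x\in\m$. The \emph{master equation} is $\E(S)=0$.

\begin{theorem}\label{thm:master}
If a counterterm $S$ satisfies the master equation, then $\exp(-\widehat{Az})\alpha^S|_{H_0}$ is a CohFT. It is a genus expansion of the Barannikov--Kontsevich solution.
\end{theorem}

\begin{proposition}\label{prop:solvable}
Let $J$ be admissible, $QJ+\{\m,J\}\subset J$, and $\theta(J)=0$. If the complex $(\m/J,Q)$ has no odd cohomology, then the master equation has a solution.
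\end{proposition}

By Proposition~\ref{prop:theta}, the conditions $QJ+\{\m,J\}\subset J$ and $\theta(J)=0$ are automatic for $J=\m^2$. An explicit solution with $\theta\neq0$ is given in Section~\ref{sec:example}.

\subsection{Proofs}

\subsubsection{Proof of Proposition~\ref{prop:theta}}

If $a$ is odd and $Qa\notin\m$, then $1=Q(a(Qa)^{-1})$, which contradicts $1\in H_0$. For odd $a$ the operator $\{a,\cdot\}$ is an even derivation. It kills $1$, and it preserves $\m$ since it generates a group of automorphisms. By the symmetry of the bracket and by parity, $\epsilon\{a,b\}=0$ for all $a,b$. The expansion of $\Delta(a_1\cdots a_k)$ in terms of $\Delta a_i$ and $\{a_i,a_j\}$ now gives $\Delta\m^k\subset\m^{k-1}$.

In particular, $\delta(\m^2)=0$. For $a\in\m^2$ the operator $\Delta\circ a\cdot$ maps $\m^k$ to $\m^{k+1}$ for all $k\geq0$, so it is traceless. Hence $\theta(\m^2)=0$. If $Qa=0$, then $\Delta\circ a\cdot=-[Q,A\circ a\cdot]$ is traceless, and $\delta(a)=-\epsilon(QAa)=0$. Hence $\theta(a)=0$.

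The operator of multiplication by $\{x,x\}$ is $\Delta\circ x^2-2x\circ\Delta\circ x+x^2\circ\Delta$. Its composition with $\Delta$ is traceless, because $\Delta^2=0$ and the square of the odd operator $\Delta\circ x$ is traceless. Further,
\begin{equation}\label{eq:bracket}
\{x,x\}\equiv\Delta(x^2)-2x\delta(x)\pmod{\m^2}.
\end{equation}
Thus $\delta(\{x,x\})=-2\delta(x)^2=0$, and so $\theta(\{x,x\})=0$. Applying $\theta$ to~\eqref{eq:bracket}, we get the last statement.

\subsubsection{The classes $\alpha^S$ form a CohFT}

The symmetry and the unit axioms are clear from~\eqref{eq:beta}. For the gluing axioms, observe that $\pi_K^*\pt$ restricts to zero on a divisor that is mapped by $\pi_K$ into the boundary. Observe also that for $g\geq1$ the form $\alpha^S_{g,n}$ vanishes when one argument is in $J$. So all its components, as a tensor in $H^{\otimes n}$, lie in the isotropic subspace $J^\perp$.

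Consider a non-separating node, or a node that separates two curves of positive genus. By these observations, all terms involving $S$ vanish on both sides of the gluing axiom, and we are left with the axiom for $\alpha$.

Now let $g\geq1$ and consider a rational tail with the set of marked points $I$. We have to show that the restriction of $\alpha^S_{g,n}$ is obtained by replacing the arguments $a_i$, $i\in I$, by their product. Only the terms with $|K\cap I|\leq1$ survive the restriction. They give the required expression, since $\epsilon$ is multiplicative and
\begin{equation}
\prod_{i\in I}a_i\equiv\sum_{i\in I}a_i\prod_{j\in I\setminus\{i\}}\epsilon(a_j)\pmod{\C1+\m^2}.
\end{equation}

\subsubsection{The variation of $\alpha^S$}

Put $\widehat Q\beta=\sum_k\beta(\dots,Qa_k,\dots)$ and $\D=\widehat Q-\widehat{\Delta z}$.

\begin{lemma}\label{lem:variation}
The classes $\D\alpha^S$ vanish in genus $0$. For $g\geq1$ they are determined by their values on $\m$. These values are $\E_{g,n}(x,\dots,x)\pt$, where $\E(S)=\sum\hbar^{g-1}\E_{g,n}(x,\dots,x)/n!$.
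\end{lemma}

\begin{proof}
In genus $0$ we have $\alpha^S=\alpha$. The equations $\widehat Q\alpha=0$ and $\widehat{\Delta z}\,\alpha=0$ in genus $0$ are equivalent to the Leibniz rule and the $7$-term relation, see~\cite[Theorem~1]{DSV}.

Since $\D$ is tangent to the space of CohFTs, an insertion of $1$ in $\D\alpha^S$ is a pull-back. The only case not covered by this rule is $(\D\alpha^S)_{1,1}(1)$, which vanishes by parity. So we may put $x\in\m$ at all marked points. We list the terms of $\D\alpha^S$. Each of them is a multiple of $\pt$, and we record the generating series of the coefficients.

(a) Since $Qx\in\m$, the term $\widehat Q\alpha^S$ gives $\d_{Qx}S$.

(b) Consider $-\sum\psi_k\alpha^S(\dots,\Delta x,\dots)$. As $\psi_k\pt=0$, only the component $\delta(x)1$ of $\Delta x$ contributes. If $\pi$ forgets the $k$-th point of $\oM_{g,n}$, then $\psi_k\pi^*\pt=(2g-3+n)\pt$. On $\oM_{1,1}$ we have $\psi_1=\pt/24$. So we get
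\begin{equation}
-\delta(x)(2\hbar\d_\hbar+\d_x)S-\frac{\chi}{24}\delta(x),
\end{equation}
where $\d_x$ is the Euler vector field.

(c) The $\sigma_*$-term for $g=1$ is $\frac12\str(\Delta\circ x^n\cdot)\,\sigma_*1$. It vanishes for $n\geq2$, as we saw in the proof of Proposition~\ref{prop:theta}. For $n=1$ it gives $\frac12\str(\Delta\circ x\cdot)$.

(d) Consider the $\sigma_*$-terms with $g\geq2$ and the $\rho_*$-terms with $g_1,g_2\geq1$. Since $\delta(J^\perp)=0$, a term with $\epsilon$ on a branch of the node vanishes. So all special points belong to the sets $K$ in~\eqref{eq:beta}, and we get $\frac\hbar2e^{-S}\d^2_\Delta e^S$.

(e) A rational tail with $j\geq2$ marked points inserts $\Delta(x^j)\in\m^{j-1}$ into a class of genus $g$. This is zero for $j\geq3$. For $j=2$ we get $\frac12\d_{\Delta(x^2)}S$.

By~\eqref{eq:bracket}, the sum of (a)--(e) is $\E(S)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:master}}

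By Lemma~\ref{lem:variation}, $\D\alpha^S=0$. The rest of the argument follows~\cite{Sha}. The classes $\beta=\exp(-\widehat{Az})\alpha^S$ form a CohFT on $H$. The isometry $T=1+\eta Q$ fixes $1$, and $T^{-1}AT=A+\eta\Delta$ by~\eqref{eq:A}. Formula~\eqref{eq:givental} is equivariant with respect to isometries, and $A$ commutes with $\Delta$. Hence
\begin{equation}
\beta+\eta\widehat Q\beta=\exp(-\widehat{Az})(\alpha^S+\eta\D\alpha^S)=\beta,
\end{equation}
that is, $\widehat Q\beta=0$.

Put vectors of $H_0$ at the marked points in a gluing axiom for $\beta$. Then $[Id]=[\Pi_0]+[\Pi_4]$ is contracted with a $Q$-closed bilinear form. The bivector $[\Pi_4]$ is $Q$-exact by~\eqref{eq:A}, so it can be dropped. Thus $\beta|_{H_0}$ is a CohFT. Graphs of genus $0$ do not involve $S$, so it coincides with $\Omega$ in genus $0$.

\subsubsection{Proof of Proposition~\ref{prop:solvable}}

Under our assumptions, $\E(S)$ is a series on $\m/J$ whenever $S$ is. Assign the order $3g-3+n$ to the component with indices $g,n$. Suppose that $\E(S)$ vanishes in orders less than $k$. By Lemma~\ref{lem:variation}, the components of $\D\alpha^S$ of order less than $k$ vanish, and those of order $k$ are multiples of $\pt$.

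The odd vector field $\D$ commutes with itself, because $Q$ and $\Delta$ are anticommuting differentials. So its linearization at $\alpha^S$ kills $\D\alpha^S$. In order $k$, the terms of this identity with $\psi$-classes or with boundary push-forwards vanish. We conclude that the order $k$ part of $\E(S)$ is $\d_{Qx}$-closed. It is odd, while the cohomology of $\d_{Qx}$ on polynomials on $\m/J$ is even. So it equals $\d_{Qx}S'$ for some even $S'$ of order $k$. All other terms of~\eqref{eq:master} that involve $S'$ have higher order, so $\E(S-S')$ vanishes in orders up to $k$. Starting with $S=0$, we get a solution by induction.

\section{Additional primary fields}\label{sec:fields}

\subsection{The weak trace axiom}

On the image of $G_-$ the $1/12$-axiom reads
\begin{equation}\label{eq:weak}
\str(G_-\circ G_-(a)\cdot)=0,\qquad a\in H.
\end{equation}
We call this the \emph{weak trace axiom}. It holds, for instance, if the $1/12$-axiom holds with any other constant in place of $1/12$.

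\begin{theorem}\label{thm:fields}
If a Hodge algebra satisfies~\eqref{eq:weak}, then there is a CohFT on the orthogonal sum $H_0\oplus\C^{2|2}$, with unit $1\in H_0$, whose restriction to $H_0$ is $\Omega$. In particular, its potential restricts to $Z$.
\end{theorem}

The following examples show that~\eqref{eq:weak} cannot be omitted here. They also show that Theorem~\ref{thm:master} applies to algebras for which $\Omega$ is not a CohFT.

\begin{proposition}\label{prop:example}
For every $k\geq1$ there is a Hodge algebra for which the master equation has a solution, while $\Omega$ is not the restriction of a CohFT on any orthogonal sum $H_0\oplus U$ with $\dim U<k$.
\end{proposition}

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm:fields}}

Let $U=\C^{2|2}$, and let $p,q$ be isotropic even vectors in $U$ with $(p,q)=1$. The Hodge algebra $H'=H\oplus U$ has the same $\chi$ as $H$. So its anomaly is $\theta$, extended by zero. We change the differential of $H'$ in such a way that $\theta$ becomes the variation of the coordinate $s=(q,x)$.

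Define an even vector $v\in H_4$ by $(v,a)=\theta(G_+a)$. We have $\theta(\ker Q)=0$ by Proposition~\ref{prop:theta}, and $\theta\Delta=0$ by~\eqref{eq:weak}. Therefore
\begin{equation}
(v,Qa)=\theta(a),\qquad \Delta v=Av=0.
\end{equation}
Define an operator $T$ on $H'$ that is the identity on the odd part of $U$ and satisfies
\begin{equation}
Ta=a+(v,a)p\quad(a\in H),\qquad Tp=p,\qquad Tq=q-v-\tfrac12(v,v)p.
\end{equation}
It is an isometry, it fixes $H_0$ pointwise, and it commutes with $\Delta$ and $A$. The operator $Q'=TQT^{-1}$ is given by
\begin{equation}
Q'x=Qx+p\,\theta(x)+(Qv)(p,x).
\end{equation}
For $x$ in the maximal ideal $\m'$ of $H'$ we have $(p,x^2)=0$ and $(Qv,x^2)=\pm\theta(x^2)=0$. So $Q'$ is a derivation by~\eqref{eq:forms}. Thus $H'$ with the operators $Q'$, $\Delta$, $TG_+T^{-1}$ is a Hodge algebra. Its harmonic part is $H_0\oplus TU$, and its operator $G_-G_+$ is still $A$.

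Let us solve its master equation. If $\theta=0$, take $S=0$. Otherwise $\theta(x)\delta(x)=0$ by Proposition~\ref{prop:theta} and~\eqref{eq:weak}. Two odd linear functions with zero product are proportional, so $\delta=\kappa\theta$ for some $\kappa\in\C$. The subspace $J=\m'\cap\ker s\cap\ker\delta$ is admissible, since $J^\perp=\langle\omega,q,\Delta\omega\rangle$ is isotropic. Let $S$ depend only on $s$. Then $\d^2_\Delta e^S=0$, because $\Delta q=0$. By~\eqref{eq:bracket},
\begin{equation}
\E(S)=\theta(x)\Big((1-\kappa s)\frac{dS}{ds}+\frac12\Big).
\end{equation}
So $S=\frac1{2\kappa}\log(1-\kappa s)$ is a solution; for $\kappa=0$ this means $S=-s/2$.

Theorem~\ref{thm:master} gives a CohFT on $H_0\oplus TU$. Restrict its sum over graphs to $H_0$. All leaves and all edges insert vectors of $H$ into the vertices. But $s|_H=0$, and the topological field theory of $H'$ restricts to that of $H$. So the restriction is $\Omega$.

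\subsubsection{Proof of Proposition~\ref{prop:example}}\label{sec:example}

Let $P$ have a basis that consists of $1$ and, for $i=1,\dots,k$, of even vectors $a_i,a_i^2$ killed by $Q$ and $\Delta$, and of a square
\begin{equation}
f_i,\qquad Qf_i,\qquad y_i=\Delta f_i,\qquad W_i=Qy_i
\end{equation}
with even $f_i$. The only non-zero products of basis vectors other than $1$ are $a_i\cdot a_i=a_i^2$ and $y_iW_i=-Qf_i$.

Let $c_i$ and $w_i$ be the coordinates along $y_i$ and $W_i$. For $x$ in the maximal ideal we have $\Delta(x^2)=2\sum W_ic_iw_i$. Since $c_i^2=0$, we get $x\Delta(x^2)=0$ and $xQx=0$. The other terms of the Leibniz rule and of the $7$-term relation are clearly zero. So $P$ is a dGBV algebra. We choose $P_0$ to be spanned by $1$, $a_i$, and $h_i=a_i^2+W_i$, and put $H=P\oplus P^*$.

We have $\delta=0$, and $\theta(x)=2\sum c_i$ by~\eqref{eq:double}. The subspace $J\subset\m$ given by the equations $c_i=w_i=0$ is admissible. The operator $\d_\Delta^2$ kills functions of the $w_i$, and $\d_{Qx+\frac12\{x,x\}}w_i=c_i(1+w_i)$. So $S=-\sum\log(1+w_i)$ solves the master equation.

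Let $\Omega'$ be a CohFT on $H_0\oplus U$ that restricts to $\Omega$. The square of $a_i$ in its Frobenius algebra is $h_i+u_i$ for some $u_i\in U$. Compute the pull-back of $\Omega_{1,3}(h_j,a_i,a_i)$ to $\oM_{1,2}\times\oM_{0,3}$ by the gluing axioms of $\Omega'$ and of $\widetilde\Omega$. Since $a_i^2=h_i-W_i$, the comparison gives
\begin{equation}
\Omega'_{1,2}(h_j,u_i)=-\widetilde\Omega_{1,2}(h_j,W_i).
\end{equation}
We have $Ah_j=AW_i=h_jW_i=0$ and $\epsilon A=0$. So only the cycle with two trivalent vertices contributes to the integral of $\widetilde\Omega_{1,2}(h_j,W_i)$, which is $\str_P(A\circ h_j\circ A\circ W_i)$. On $P$, both $A\circ h_i$ and $A\circ W_i$ send the odd vector $y_i$ to $-y_i$ and kill the other basis vectors. Hence the integrals of $\Omega'_{1,2}(h_j,u_i)$ form the identity matrix, and $u_1,\dots,u_k$ are linearly independent.

\section{An obstruction in genus one}\label{sec:obstruction}

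\subsection{Getzler's equation}

Consider a solution of the WDVV equation on a purely even space, and let $\F$ be its gradient. Subscripts denote covariant derivatives for the flat connection, so that the product of vector fields is $X\circ Y=\F_{X,Y}$. We write $X^j$ for the powers in this product, and put $\mu_3=\F_{X,X,X}$ and $\mu_4=\F_{X,X,X,X}$. Let $C=d\F$ be the Jacobi matrix. Define
\begin{align}
L(X)G&=3G_{X^2,X^2}-4G_{X,X^3}-G_{\F_{X^2,X,X}}+2G_{X\circ\mu_3},\label{eq:L}\\
\Phi(X)&=\tr\Big(\frac14(C_{X,X})^2-\frac16C_{X,\mu_3}-\frac1{24}C_{\mu_4}\Big).
\end{align}
The primary genus $1$ potential $G$ of any CohFT satisfies Getzler's equation~\cite{Get}. In the form given in~\cite[Section~6]{DZ}, it says that $L(X)G=\Phi(X)$ for all $X$.

\begin{theorem}\label{thm:obstruction}
For every $n\geq0$ there is a Hodge algebra $H^{(n)}$ with purely even harmonic part of dimension $n+8$, such that
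\begin{equation}\label{eq:constant}
\str(G_-\circ a\cdot)=\frac4{n+8}\str(G_-(a)\cdot)
\end{equation}
and the two sides are not identically zero. Getzler's equation for its Barannikov--Kontsevich potential has a solution in formal power series if and only if $n=40$, that is, if and only if the $1/12$-axiom holds.
\end{theorem}

All these algebras satisfy~\eqref{eq:weak}. So one cannot do without additional fields in Theorem~\ref{thm:fields}, even if all classes of positive genus are allowed to change.

\subsection{Input}\label{sec:input}

Let $R=\C[a]\otimes\Lambda[c]$ with $Qa=0$, $Qc=a^2$. Let $\R=R[da,dc]$ be its de Rham algebra, with anticommuting derivations $Q$ and $d$. By a \emph{module} we mean an $\R$-module $M$ with anticommuting differentials $Q$ and $\Delta$ that satisfy the Leibniz rule with respect to $Q$ and $d$. The square-zero extension $R\oplus M$, with $\Delta|_R=0$, is then a dGBV algebra. The projection $\Pi_M$ onto $M$ is a derivation of it that commutes with $Q$ and $\Delta$.

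Adjoin an odd variable $y$ and add $(\Pi_M-1)\d_y$ to $\Delta$. We get a dGBV algebra in which the ideal $yM$ is stable under both differentials. Denote the quotient by
\begin{equation}
\B(M)=R\oplus yR\oplus M.
\end{equation}
In this algebra $\Delta(yr)=-r$ for $r\in R$, $\{M,M\}=0$, and $\{v,y\}=v$ for even $v\in M$.

Our modules come with two marked even elements $b_0,b_1$ such that $Qb_1=\Delta b_0=Qb_0+\Delta b_1=0$. These equations imply that $Q+\{b_1,\cdot\}$ and $\Delta+\{b_0,\cdot\}$ again define a dGBV structure with the same bracket. \emph{From now on $\B(M)$ carries these twisted operators.} Thus $Qy=b_1$ and $\Delta y=b_0-1$, while the operators on $M$ and on $\B(M)/M$ are unchanged.

The basic example is the module $M_\circ=\R b/(da,(dc)^2)b$ with an even generator $b$, $Qb=\Delta b=0$. Its marked elements are $b_0=0$ and $b_1=e:=dc\cdot b$. As a complex, $\B(M_\circ)$ is $R\otimes\langle1,y,e,b\rangle$ with $Qy=e$. So its $Q$-cohomology is represented by the subspace $N=\langle b,ab,1,a\rangle$, which is also killed by $\Delta$. Multiplication by $a$ commutes with $Q$ and $\Delta$ in this algebra. However, it has no Hodge decomposition, since $\Delta y=-1$.

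We use two gradings. The \emph{weights} of $a,c,b,y$ are $1,2,-2,0$, and $Q$, $\Delta$, $d$ preserve the weight. We indicate the weight of a subspace by a subscript in brackets. The \emph{degrees} of $a,c,b,y$ are $0,-1,4,1$; the degree of $Q$ is $1$, and that of $\Delta$ and $d$ is $-1$. If $M$ lies in weights $\geq-2$, then $M_{[\geq2]}\oplus(R\oplus yR)_{[\geq4]}$ is an ideal stable under $Q$ and $\Delta$. Let $\overline\B(M)$ be the quotient of $\B(M)$ by this ideal. In each of the weights $2$ and $3$ it is a single square, generated by $yc$ and $yac$ respectively. Put $B=\overline\B(M_\circ)$. Its cohomology is still $N$.

\begin{proposition}\label{prop:model}
There is a finitely generated module $M$ in weights $\geq-2$ with a morphism $M\to M_\circ$ that respects the gradings and the marked elements, such that $P=\overline\B(M)$ has a Hodge decomposition and the induced map $\varphi\colon P\to B$ is an isomorphism on $Q$-cohomology.
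\end{proposition}

The algebra $P$ is finite-dimensional and local, and its harmonic part $P_0$ is purely even of dimension $4$. Using Section~\ref{sec:constructions}, we define
\begin{equation}
H^{(n)}=(P\oplus P^*)\oplus\C^{n|0}.
\end{equation}

\subsection{Proofs}

We first prove Proposition~\ref{prop:model}, and then Theorem~\ref{thm:obstruction} in four steps.

\subsubsection{A lemma on bicomplexes}

Here a bicomplex is a finite-dimensional $\Z$-graded module over $\Lambda[Q,\Delta]$, with $\deg Q=1$ and $\deg\Delta=-1$. The free modules are the sums of squares. They are both projective and injective.

\begin{lemma}\label{lem:factor}
Let $f\colon X\to Y$ be a morphism of bicomplexes, and let $Y'\subset Y$ be a graded subspace killed by $Q$ and $\Delta$. Suppose that $X$ is $\Delta$-acyclic and $Y/Y'$ is $Q$-acyclic. Then $f$ factors as $X\to Y'\oplus F\to Y$, where $F$ is free, $X\to F$ is injective, and $Y'\to Y$ is the inclusion.
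\end{lemma}

\begin{proof}
A bicomplex $W$ that is acyclic for both differentials is free. Indeed, after splitting off squares we may assume that $Q\Delta=0$. Then $\im\Delta\subset\ker Q=\im Q$ and vice versa. So both $Q$ and $\Delta$ are isomorphisms $W/\ker Q\to\ker Q$. The automorphism $Q^{-1}\Delta$ has degree $-2$, which forces $W=0$.

By the K\"unneth formula, this applies to $W=\mathrm{Hom}(X,Y/Y')$. The morphism $\bar f\colon X\to Y/Y'$ factors through the free module $W\otimes X$, via $x\mapsto\bar f\otimes x$ and the evaluation map. Lift the evaluation map to $Y$. The resulting morphism $X\to Y$ differs from $f$ by a morphism to $Y'$. Finally, add to $W\otimes X$ a free module that contains $X$, and map it to $Y$ by zero.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:model}}

Start with $M=\R\otimes\langle b_0,b_1,b'\rangle$, where the generators have weight $0$ and degrees $0,2,1$, and $Qb_0=b'=-\Delta b_1$. The map to $M_\circ$ sends $b_1$ to $e$, and $b_0,b'$ to zero. For $w=-2,-1,0,1$ in turn, we adjoin free generators of weight $w$ so that $\B(M)_{[w]}$ becomes the sum of $N_{[w]}$ and a free bicomplex.

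Consider $\B(M)_{[w]}$ just before the step $w$. The quotient $R\oplus yR$ is $\Delta$-acyclic. The module $M$ is filtered by the order in which the generators were adjoined, and each graded piece is $\R$ tensored with a bicomplex of generators. Since $\R_{[j]}$ is $d$-acyclic for $j\neq0$, the bicomplex $X=\B(M)_{[w]}$ is $\Delta$-acyclic if $w\neq0$. If $w=0$, then $\B(M)_{[0]}=\C1\oplus X$. Here $X$ is the sum of the square $\langle y,b_1,b_0-1,b'\rangle$ and of the part produced by the generators of negative weight. So $X$ is again $\Delta$-acyclic.

Apply Lemma~\ref{lem:factor} with $Y=\B(M_\circ)_{[w]}$ and $Y'=N_{[w]}$. We get a factorization
\begin{equation}\label{eq:factor}
\B(M)_{[w]}\hookrightarrow N_{[w]}\oplus F\to\B(M_\circ)_{[w]},
\end{equation}
where for $w=0$ we send $1$ to $1\in N_{[0]}$. Let $K$ be the kernel of the induced map $N_{[w]}\oplus F\to(R\oplus yR)_{[w]}$. It is a bicomplex that contains $M_{[w]}$ and maps to $M_\circ$. Replace $M$ by the push-out of $M\leftarrow\R\otimes M_{[w]}\to\R\otimes K$. This adjoins the free generators $K/M_{[w]}$, does not change the lower weights, and turns $\B(M)_{[w]}$ into $N_{[w]}\oplus F$.

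After the four steps, $P=\overline\B(M)$ is the sum of a copy of $N$ that contains $1$ and of squares. The map $\varphi$ is the identity on $N$ by~\eqref{eq:factor}.

\subsubsection{The traces}

For $v\in M$ the operator $\Delta\circ v\cdot$ maps $P$ to $M$ and kills $M$, so it is traceless; also $\delta(v)=0$. Both functions also vanish on vectors of non-zero weight and on $1$. It remains to consider $y$. We have $\delta(y)=-1$. The operator $\Delta\circ y\cdot$ kills $M$ and $yR$, and modulo $M$ it acts as $-1$ on $\langle1,a,a^2,a^3,c,ac\rangle$. So its supertrace on $P$ is $-2$. By Section~\ref{sec:constructions}, for all $v\in H^{(n)}$ we get
\begin{equation}
\str(\Delta\circ v\cdot)=4\delta(v),\qquad \str(\Delta(v)\cdot)=(n+8)\delta(v).
\end{equation}
This proves~\eqref{eq:constant}. For $n=40$ the $1/12$-axiom holds, so Getzler's equation has a solution by~\cite{LS}, or by Theorem~\ref{thm:master} with $S=0$.

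\subsubsection{Dependence on $n$}

We recall the genus $0$ construction, see~\cite{BK,Man,LS}. For $t\in H_0$, define $\gamma(t)$ by $\gamma=t+\frac12A(\gamma^2)$. Then $Q\gamma+\frac12\{\gamma,\gamma\}=0$ and $\F=\frac12\Pi_0(\gamma^2)$. The map $X\mapsto X\gamma$ identifies vector fields with the cohomology of $Q_\gamma=Q+\{\gamma,\cdot\}$, and it identifies $\circ$ with the product in cohomology. These statements restrict to any unital subalgebra stable under $Q$ and $G_\pm$.

In particular, $P_0$ is preserved by $\F$. So the operators $L(X)$, for $X$ tangent to $P_0$, restrict to $P_0$, and the restrictions do not depend on $n$. Put $u(t)=\epsilon(\gamma(t))$. For $t\in P_0\oplus P_0^*$ and $v\in\C^n$ we have, modulo multiples of $(v,v)$,
\begin{equation}\label{eq:shift}
\gamma(t+v)\equiv\gamma(t)+v,\qquad \F(t+v)\equiv\F(t)+u(t)v.
\end{equation}
So along $P_0$ the Jacobi matrix for $H^{(n)}$ is the direct sum of the one for $H^{(0)}$ and of the scalar $n\times n$ matrix $u$. Hence $\Phi^{(n)}=\Phi^{(0)}+n\Phi'$ on $P_0$, where
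\begin{equation}
\Phi'(X)=\frac14u_{X,X}^2-\frac16u_{X,\mu_3}-\frac1{24}u_{\mu_4}.
\end{equation}

Suppose that Getzler's equation has a solution for some $n\neq40$. Restrict it to $P_0$, subtract the restriction of a solution for $n=40$, and divide by $n-40$. We get a formal series $g$ on $P_0$ such that
\begin{equation}\label{eq:g}
L(X)g=\Phi'(X).
\end{equation}
We are going to show that this is impossible.

\subsubsection{A logarithmic solution}\label{sec:log}

Let $p\in\C^2$ be a non-zero isotropic vector, and consider the subalgebra $P\oplus\C p\subset H^{(2)}$. Write the points of $V=P_0\oplus\C p$ as $t+sp$. By~\eqref{eq:shift}, $\F(t+sp)=\F(t)+su(t)p$. We claim that for $Y=X+\nu sp$, where $X$ is tangent to $P_0$,
\begin{equation}\label{eq:log}
L(Y)\log s=-24\,\Phi'(X).
\end{equation}
Only derivatives of $\log s$ occur here, so we work in $\C[[t,s]][s^{-1}]$.

The associativity relation $X^2\circ p=X\circ(X\circ p)$ and its two derivatives along a constant $X$ give
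\begin{gather}
u_{X^2}=u_X^2,\qquad u_{X,X^2}+u_{\mu_3}=2u_Xu_{X,X},\label{eq:u1}\\
u_{X,X,X^2}+2u_{X,\mu_3}+u_{\mu_4}=2u_{X,X}^2+2u_Xu_{X,X,X}.\label{eq:u2}
\end{gather}
The value of $ds/s$ on $Y$ is $\nu$. Its values on the other vectors in~\eqref{eq:L} are
\begin{align*}
Y^2&\colon\quad u_{X,X}+2\nu u_X,\\
Y^3&\colon\quad u_{X,X^2}+u_Xu_{X,X}+3\nu u_X^2,\\
\F_{Y^2,Y,Y}&\colon\quad u_{X,X,X^2}+u_{X,X}(u_{X,X}+2\nu u_X)+2\nu u_{X,X^2},\\
Y\circ\F_{Y,Y,Y}&\colon\quad u_{X,\mu_3}+\nu u_{\mu_3}+u_X(u_{X,X,X}+3\nu u_{X,X}).
\end{align*}
The Hessian of $\log s$ is $-(ds/s)^2$. In $L(Y)\log s$ the terms with $\nu^2$ cancel. The coefficient of $\nu$ is $2u_{X,X^2}+2u_{\mu_3}-4u_Xu_{X,X}$, which is zero by~\eqref{eq:u1}. The remaining terms are
\begin{equation}
-4u_{X,X}^2-u_{X,X,X^2}+2u_{X,\mu_3}+2u_Xu_{X,X,X}.
\end{equation}
By~\eqref{eq:u2}, this equals $-6u_{X,X}^2+4u_{X,\mu_3}+u_{\mu_4}$, which proves~\eqref{eq:log}.

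Since $L(Y)g=L(X)g$, Equations~\eqref{eq:g} and~\eqref{eq:log} show that $G=\log s+24g(t)$ satisfies $L(Y)G=0$ for all vector fields $Y$ on $V$.

This homogeneous equation does not depend on the flat structure, cf.~\cite{Liu}. Indeed, we have
\begin{align*}
\nabla_{Y'}Y^2&=\F_{Y',Y,Y}+2Y\circ\nabla_{Y'}Y,\\
\nabla_YY^3&=\F_{Y^2,Y,Y}+Y\circ\F_{Y,Y,Y}+3Y^2\circ\nabla_YY,
\end{align*}
and substitution gives
\begin{equation}\label{eq:intrinsic}
L(Y)G=3Y^2(Y^2G)-4Y(Y^3G)+6(Y\circ[Y,Y^2])G.
\end{equation}

\subsubsection{End of the proof of Theorem~\ref{thm:obstruction}}

We compute the product on $V$ by means of the algebra $B$, cf.~\cite{CZ}. Define $B\oplus\C p$ by the same formulas as $P\oplus\C p$, and put $\varphi(p)=p$. Since $\varphi$ is a quasi-isomorphism of dGBV algebras, it identifies the algebra of vector fields on $V$ with the cohomology of $(B\oplus\C p)[[t,s]]$ for the differential twisted by $\varphi(\gamma(t))+sp$.

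The elements $a^j$ are $Q$-closed and have zero bracket with everything. So they define vector fields $X_j$ on $V$. We have $X_i\circ X_j=X_{i+j}$, and $X_j=0$ for $j\geq4$.

Consider the solution
\begin{equation}
\Gamma=r_0+r_1a+r_2a^2+r_3a^3+wb+w'ab+\tau p
\end{equation}
of the Maurer--Cartan equation, with formal parameters $r_j,w,w',\tau$. We use two standard facts of deformation theory, see~\cite{GM,Man}. First, a formal family of solutions whose linear term maps isomorphically onto the cohomology is versal: any formal family is gauge equivalent to a pull-back of it. Second, the gauge transformation given by an odd element $\xi$ intertwines the twisted differentials by the algebra automorphism $\exp\{\xi,\cdot\}$, which matches the cohomology classes of the derivatives of the two families.

So a gauge transformation in $B$ takes $\Gamma|_{\tau=0}$ to $\varphi(\gamma(t))$ for some $t=t(r,w,w')$. The corresponding automorphism of $B\oplus\C p$ fixes all $a^j$ and multiplies $p$ by an invertible series $\lambda(r,w,w')$. We get a map
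\begin{equation}
\Psi\colon(r,w,w',\tau)\mapsto t(r,w,w')+\tau\lambda(r,w,w')p\in V.
\end{equation}
Its differential sends a vector field $Y$ to the cohomology class of $Y\Gamma$. It is a submersion, because $1,a,b,ab,p$ is a basis of the cohomology. The fields $\d/\d r_j$ are $\Psi$-related to the $X_j$, and hence $[X_i,X_j]=0$.

Substitute $Y=X_1+\zeta X_2$, with a constant $\zeta$, in~\eqref{eq:intrinsic}. The coefficients of $\zeta^0$ and $\zeta^1$ in the equation $L(Y)G=0$ give
\begin{equation}
3X_2X_2G=4X_1X_3G,\qquad X_2X_3G=0,
\end{equation}
where the vector fields are composed as differential operators. Therefore
\begin{equation}\label{eq:third}
X_2X_2X_2G=0.
\end{equation}

Now restrict $\Gamma$ to the plane $r=w'=0$. There $Q_\Gamma c=a^2+we$ and $Q_\Gamma y=e+wb+\tau p$, so that
\begin{equation}
Q_\Gamma(c-wy)=a^2-w^2b-w\tau p.
\end{equation}
This means that the vector field $w^2\d_w+w\tau\d_\tau$ on the plane is $\Psi$-related to $X_2$. The pull-back of $G$ to the plane is $\log\tau+h(w)$ with $h\in\C[[w]]$. But
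\begin{equation}
(w^2\d_w+w\tau\d_\tau)^3\big(\log\tau+h(w)\big)=2w^3+O(w^4)\neq0,
\end{equation}
which contradicts~\eqref{eq:third}. So~\eqref{eq:g} has no solution, and the theorem is proved.

\end{document}
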